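\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\Rp}{\RR^n_{\ge 0}}
\DeclareMathOperator{\intr}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The Ohsawa norm of a toric weight]{A short proof of the Kim--Wang criterion\\
for the Ohsawa norm of a toric weight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Demailly's $L^2$ extension theorem applies to sections of finite Ohsawa norm.
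Kim and Wang showed that, for a toric weight with an isolated log canonical
singularity, this norm is finite exactly when the boundary of the Newton convex
body is flat near $(1,\ldots,1)$. They deduced a negative answer to a question of
Demailly.

We give a short proof of their criterion. One implication is Fubini's theorem, and
the other comes from the volume of one parallelepiped. The Pr\'ekopa and
Brunn--Minkowski inequalities are not needed, and the singularity need not be
isolated.
\end{abstract}

\maketitle

\section{Introduction}

Extension theorems in the tradition of Ohsawa and Takegoshi \cite{OT87} extend a
holomorphic section from a subvariety $Y$ of a complex manifold $X$, provided that
some $L^2$ norm of the section on $Y$ is finite. In the most general versions this
norm is defined by a limit, and its finiteness is a problem in itself. This note
is about that problem for toric weights.

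\subsection{The Ohsawa norm and its singularities}

In the theorems of Demailly \cite{D15} and Zhou--Zhu \cite{ZZ22}, $Y$ is the
non-integrable locus of $e^{-\Psi}$ for a log canonical quasi-plurisubharmonic
function $\Psi$. The norm on $Y$, which goes back to Ohsawa \cite{O01}, is built from
\[
 \|g\|_\Psi=\limsup_{t\to-\infty}\int_{\{t<\Psi<t+1\}} g\,e^{-\Psi}\,d\lambda .
\]
Here $g\ge0$ is continuous with compact support in a chart, and $\lambda$ is
Lebesgue measure. Following \cite{KW25}, call the Ohsawa norm \textbf{singular} at a
point if $\|g\|_\Psi=\infty$ for every $g$ that is positive there. A section of
finite norm vanishes at each singular point. So if all points of $Y$ are singular,
the extension theorem applies only to the zero section.

For $\Psi$ with analytic singularities, Kim \cite{K21} proved that an irreducible
component of $Y$ contains a non-singular point exactly when it has a unique log
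canonical place (see Section~\ref{sec:val}). Kim and Wang \cite{KW25} used this to
put a question of Demailly in the following form.

\begin{question}\label{q}
Suppose that $\Psi$ is log canonical with non-analytic singularities, and that an
irreducible component of $Y$ has a unique log canonical place. Must the Ohsawa
norm be non-singular at some point of that component?
\end{question}

\subsection{Main results}

They showed that the answer is no.

\begin{theorem}[{\cite[Theorem 1.4]{KW25}}]\label{th:bad}
There is a function $\Psi$ as in Question~\ref{q} whose Ohsawa norm is singular at
every point of $Y$.
\end{theorem}

This follows from their main theorem, which we state without their assumption that
the singularity is isolated. Write $\one=(1,\ldots,1)$, let $\DD^n$ be the unit
polydisc, and let $c_0(\Psi)$ be the supremum of the $c\geq 0$ for which $e^{-c\Psi}$ is
integrable near $0$. The toric terminology is recalled in Section~\ref{sec:toric}.

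\begin{theorem}[{cf.\ \cite[Theorem 1.5]{KW25}}]\label{th:main}
Let $P\subset\Rp$ be a Newton convex body, and let $\Psi$ be a $P$-toric
plurisubharmonic function on $\DD^n$ with $c_0(\Psi)=1$. Then $\one\in\partial P$,
and the following conditions are equivalent.
\begin{enumerate}
\item The Ohsawa norm of $\Psi$ is not singular at $0$.
\item There are an open ball $B$ centered at $\one$ and a vector $a\in\Rp$ with
$\one\cdot a=1$ such that
\[
 P\cap B=\{\al\in B:\ a\cdot(\al-\one)\ge0\}.
\]
\end{enumerate}
\end{theorem}

The criterion also gives examples of the opposite kind.

\begin{corollary}[{\cite[Corollary 1.6]{KW25}}]\label{cor:good}
There is a function $\Psi$ as in Question~\ref{q} for which $Y$ is a point and the
Ohsawa norm is not singular.
\end{corollary}

The only earlier proof of the criterion that we know is the one in \cite{KW25}.
It passes from the shells $\{t<\Psi<t+1\}$ to sublevel sets, using Pr\'ekopa's
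theorem and a calculus lemma. It then writes the volume of a sublevel set as a
Laplace transform of the slice volumes of the polar body of $P$, studies these
slices by the Brunn--Minkowski inequality, and arrives at (2) through a cone
condition on the polar body.

We use none of these steps. In logarithmic coordinates the measure
$e^{-\Psi}d\lambda$ is comparable to $e^{-u}dx$, where $u$ is a subadditive
function that vanishes on a ray. If (2) holds, $u$ grows linearly away from the
ray, and the shell integrals are bounded. If (2) fails, $u$ is bounded by one fixed
constant on tubes along the ray of arbitrarily large cross-section, and this is
incompatible with bounded shell integrals.

The use of logarithmic coordinates and of a separating ray is standard for toric
integrability questions; see Guenancia \cite[Section 1]{G12}, and also
\cite{Ks94,R13}. For polyhedra, the role of the face met by the diagonal is familiar
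from Varchenko's work \cite{V76}. The three statements above are due to Kim and
Wang, apart from the non-isolated case of Theorem~\ref{th:main}, and our two
examples are explicit instances of their construction. What is new here is the
proof of Theorem~\ref{th:main}.

Section 2 recalls the facts we need about toric functions, and Section 3 rewrites
the Ohsawa norm in logarithmic coordinates. Section 4 contains the proofs. The
valuations of Section~\ref{sec:val} are used only for the two examples.

\section{Toric functions and their log canonical places}

\subsection{Newton convex bodies}\label{sec:toric}

A \textbf{Newton convex body} is a nonempty closed convex set $P\subset\Rp$ with
$P+\Rp=P$. Put
\[
 H(x)=\inf_{\al\in P}\al\cdot x\qquad(x\in\Rp).
\]
This function is nonnegative, positively homogeneous and superadditive. A linear
form that is bounded below on $P$ has nonnegative coefficients, so the separation
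theorems for convex sets read
\begin{align}
 \beta\notin P\ &\Longrightarrow\ \beta\cdot\xi<H(\xi)
   \ \text{ for some }\xi\in\Rp,\label{sep}\\
 \beta\notin\intr P\ &\Longrightarrow\ \beta\cdot a\le H(a)
   \ \text{ for some }a\in\Rp\setminus\{0\}.\label{supp}
\end{align}

Off the coordinate hyperplanes of $\DD^n$, which have measure zero, we use the
coordinates $x_j=-\log|z_j|^2$. They send $\lambda$ to
$\pi^ne^{-\one\cdot x}dx$. Every neighborhood of $0$ contains the points with
$x\in p+\Rp$, for some $p\in\RR^n_{>0}$.

The function $\vp_P=-H(x)=\sup_{\al\in P}\sum_j\al_j\log|z_j|^2$ extends to a
plurisubharmonic (psh) function on $\DD^n$. A psh function $\Psi$ depending only on
$|z_1|,\ldots,|z_n|$ is \textbf{$P$-toric} if $\Psi-\vp_P$ is bounded. We fix $C$ with
\begin{equation}\label{bdd}
 |\Psi+H(x)|\le C .
\end{equation}
The next lemma is a special case of \cite[Theorem A]{G12}. We include the proof for
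completeness.

\begin{lemma}\label{le:lct}
Let $\Psi$ be $P$-toric and $c>0$. Then $e^{-c\Psi}$ is integrable near $0$ if and
only if $\one/c\in\intr P$. In particular, $c_0(\Psi)=1$ if and only if
$\one\in\partial P$.
\end{lemma}

\begin{proof}
The question is whether $e^{cH(x)-\one\cdot x}$ is integrable on some $p+\Rp$. If
$\one/c\in\intr P$, then $(1-\eta)\one/c\in P$ for some $\eta>0$, and the integrand
is at most $e^{-\eta\one\cdot x}$. Otherwise \eqref{supp} gives $a\ne0$ with
$cH(a)\ge\one\cdot a$. The integrand is then at least $e^{-\one\cdot p-n}$ on
$p+[0,1]^n+\RR_{\ge0}\,a$, a set of infinite volume. The last assertion follows
because $s\one\in P$ implies $s'\one\in\intr P$ for all $s'>s$.
\end{proof}

\subsection{Log canonical places}\label{sec:val}

A \textbf{log canonical place} of a log canonical function $\Psi$ is a nontrivial
quasimonomial valuation $v$, taken up to scaling, with $v(\Psi)=A(v)$. Here $A$ is
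the log discrepancy. We refer to \cite{BFJ08} for the values of $v$ on psh
functions, normalized by $v(\log|f|^2)=v(f)$. They are additive and positively
homogeneous, and $\vp\le\psi+O(1)$ implies $v(\vp)\ge v(\psi)$.

For $b\in\RR^n_{>0}$, the monomial valuation $v_b$ is given by
$v_b(\sum c_\gamma z^\gamma)=\min\{b\cdot\gamma:c_\gamma\ne0\}$. On psh functions it is
the Kiselman number
\[
 v_b(\vp)=\sup\{t\geq 0:\ \vp\le t\log\max_j|z_j|^{2/b_j}+O(1)\}.
\]
We use the following case of \cite[Lemma 5.3]{JM12}. If $v$ is a quasimonomial
valuation of $\OO_{\CC^n,0}$ centered at $0$ and $b_j=v(z_j)$, then
\begin{equation}\label{JM}
 A(v)\ge\one\cdot b,\quad\text{with equality if and only if }v=v_b .
\end{equation}

\begin{lemma}[{cf.\ \cite[Proposition 8.1]{JM12}, \cite[Section 2]{KW25}}]\label{le:place}
Suppose that $\one\in\partial P$ and that $P$ meets every coordinate axis.
\begin{enumerate}
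\item[(a)] $\vp_P$ is log canonical, with non-integrable locus $\{0\}$.
\item[(b)] If $P$ has only one supporting hyperplane at $\one$, then $\vp_P$ has a
unique log canonical place.
\item[(c)] If $P$ is not a polyhedron, then $\vp_P$ has non-analytic singularities.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $m$ we have $\vp_P\ge m\log\max_j|z_j|^2$. So $\vp_P$ is locally bounded
away from $0$, and Lemma~\ref{le:lct} gives (a).

It also follows that a log canonical place is centered at $0$. Let $v$ be any
quasimonomial valuation centered at $0$, and put $b_j=v(z_j)>0$. Since
$\vp_P\ge\sum_j\al_j\log|z_j|^2$ for all $\al\in P$, we have
\[
 v(\vp_P)\le H(b)\le\one\cdot b\le A(v).
\]
Moreover $v_b(\vp_P)=H(b)$, because $H(x)\ge H(b)\min_j x_j/b_j$. By \eqref{JM}, the
log canonical places are therefore the $v_b$ with $H(b)=\one\cdot b$. These $b$ are
the inner normals of the supporting hyperplanes at $\one$; such normals have positive
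entries because $P$ meets the axes. This proves (b).

If $\vp_P=c\log\sum_k|f_k|^2+O(1)$ near $0$, then $H(b)=c\min_kv_b(f_k)$ for all
$b\in\RR^n_{>0}$. Hence $P$ is $c$ times the Newton polyhedron of the ideal
generated by the $f_k$. This proves (c).
\end{proof}

\section{The Ohsawa norm in logarithmic coordinates}

Let $\Psi$ be as in Theorem~\ref{th:main}, so that $\one\in\partial P$ by
Lemma~\ref{le:lct}. For a neighborhood $U\subset\DD^n$ of $0$, put
\[
 I_U(t)=\int_{U\cap\{t<\Psi<t+1\}}e^{-\Psi}\,d\lambda .
\]
Condition (1) of the theorem says that $\limsup_{t\to-\infty}I_U(t)<\infty$ for some
$U$. By \eqref{bdd}, the measure $e^{-\Psi}d\lambda$ becomes $\pi^ne^{-u(x)}dx$ up to a
factor between $e^{-C}$ and $e^C$, where
\[
 u(x)=\one\cdot x-H(x)=\sup_{\al\in P}\,(\one-\al)\cdot x\qquad(x\in\Rp).
\]
The function $u$ is positively homogeneous and subadditive, and
$0\le u(x)\le\one\cdot x$.

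By \eqref{supp}, $P$ has a supporting hyperplane at $\one$. Its inner normal
$a\in\Rp$ can be scaled so that
\begin{equation}\label{a}
 \one\cdot a=H(a)=1,\qquad u(a)=0 .
\end{equation}
If (2) holds, the vector in (2) satisfies \eqref{a} by convexity of $P$, and we
take $a$ to be that vector. After permuting the coordinates we may assume $a_n>0$.
With $e_1,\ldots,e_n$ the standard basis, the vectors
\[
 w_i=e_i-\frac{a_i}{a_n}\,e_n\qquad(1\le i<n)
\]
form a basis of $a^\perp$. Condition (2) is then equivalent to
\begin{equation}\label{flat}
 \one\pm\delta w_i\in P\quad\text{for some $\delta>0$ and all $i<n$}.
\end{equation}
Indeed, (2) clearly implies \eqref{flat}. Conversely, $P$ lies in the half-space
$a\cdot(\al-\one)\ge0$, and the convex hull of $\one+a$ and the points in
\eqref{flat} is a neighborhood of $\one$ in that half-space.

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{th:main}}

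\emph{(2) implies (1).} Write $x=(y,0)+sa$ with $y\in\RR^{n-1}$ and $s\in\RR$. Then
$y_i=w_i\cdot x$ and $dx=a_n\,dy\,ds$. Taking $\al=\one\pm\delta w_i$ in the
definition of $u$ gives $u(x)\ge\delta|y_i|$ for all $i<n$.

On the shell $\{t<\Psi<t+1\}$, the values of $H$ lie in an interval of length
$2C+1$. Also $H(x+\sigma a)\ge H(x)+\sigma$ for $\sigma\ge0$, by \eqref{a}. So for fixed
$y$, the shell confines $s$ to an interval of length $2C+1$. By Fubini's theorem,
\[
 I_{\DD^n}(t)\le\pi^ne^C a_n\,(2C+1)\int_{\RR^{n-1}}e^{-\delta\max_i|y_i|}\,dy .
\]
The right side is finite and independent of $t$. (For $n=1$ the last integral is
read as $1$.)

\medskip

\emph{(1) implies (2).} Choose $U$ and $t_0$ such that $I_U(t)$ is bounded for
$t\le t_0$. The set $\{-T<\Psi\le t_0\}$ is covered by $O(T)$ shells with $t\le t_0$,
and $e^{-\Psi}$ is bounded on $\{\Psi>t_0\}$. Hence
$\int_{U\cap\{\Psi>-T\}}e^{-\Psi}d\lambda=O(T)$ as $T\to\infty$. Since
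$\Psi\ge-\one\cdot x-C$, there are $p\in\RR^n_{>0}$ and $M>0$ such that
\begin{equation}\label{linear}
 \int_{\{x\in p+\Rp:\ \one\cdot x\le T\}}e^{-u}\,dx\le MT
 \qquad\text{for all large }T .
\end{equation}

Let $w=\pm w_i$ and $\delta>0$, and suppose that $\one-\delta w\notin P$. By
\eqref{sep} there is $\xi\in\Rp$ with $0\le u(\xi)<\delta\,w\cdot\xi$. Rescale $\xi$ so
that $\delta\,w\cdot\xi=1$; then $u(\xi)<1$. The parallelepiped
\[
 \Pi_T=p+[0,T]\,a+[0,1]\,\xi+\sum_{k\ne i,n}[0,1]\,e_k
\]
has volume $T\,|a_n\xi_i-a_i\xi_n|=Ta_n/\delta$. Since $u$ is subadditive, with
$u(a)=0$, $u(\xi)<1$ and $u(e_k)\le1$, we have
\[
 u\le N:=\one\cdot p+n\quad\text{on }\Pi_T .
\]
For large $T$, we also have $\one\cdot x\le2T$ on $\Pi_T$. Thus \eqref{linear} gives
\[
 e^{-N}\,\frac{Ta_n}{\delta}\le2MT,
 \qquad\text{that is,}\qquad
 \delta\ge\frac{a_ne^{-N}}{2M}.
\]
This lower bound does not depend on $\xi$, $w$ or $\delta$. Therefore \eqref{flat}
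holds for every smaller $\delta>0$, and (2) follows. \qed

\subsection{Proofs of Theorem~\ref{th:bad} and Corollary~\ref{cor:good}}

Let $n=2$. For $r>0$, let $Q_r$ be the sum of $\RR^2_{\ge0}$ and the closed disc with
center $(r,r)$ and radius $r$. The boundary of $Q_r$ consists of two half-lines on
the axes, joined by a quarter circle through $r(1-1/\sqrt2)\one$. In particular,
$\one\in\partial Q_{2+\sqrt2}$ and $\one\in\intr Q_3$. Put
\[
 P_1=Q_{2+\sqrt2},\qquad P_2=Q_3\cap\{\al_1+\al_2\ge2\}.
\]
Both Newton convex bodies meet the two axes and have a circular arc in their
boundary. For both, $\al_1+\al_2=2$ is the only supporting line at $\one$. By
Lemma~\ref{le:place}, $\vp_{P_1}$ and $\vp_{P_2}$ satisfy the hypotheses of
Question~\ref{q}, with $Y=\{0\}$.

Near $\one$, the boundary of $P_1$ is a circular arc and the boundary of $P_2$ is a
segment. By Theorem~\ref{th:main}, the Ohsawa norm of
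\[
 \vp_{P_1}=-(2+\sqrt2)\Bigl(x_1+x_2-\sqrt{x_1^2+x_2^2}\Bigr),
 \qquad x_j=-\log|z_j|^2,
\]
is singular at $0$, and that of $\vp_{P_2}$ is not. \qed

\end{document}
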